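\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathscr V}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Polynomial realizations]{Lie algebras of vector fields and their polynomial realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study homomorphisms from the Lie algebra of vector fields on a smooth affine variety $X$ to that of a normal affine variety $Y$ of any dimension. Each nonzero one is shown to lie over a dominant morphism from $Y$ to a symmetric power of $X$. This solves the polynomial realization problem for curves: an infinite-dimensional Lie algebra of vector fields on a curve can be written with polynomial vector fields in finitely many variables only if this can be done in one variable. We also prove that if $X$ has a nonconstant invertible function, then its vector fields cannot be embedded in any Weyl algebra. In particular the Virasoro algebra and the $n$-point Virasoro algebras have no nonzero realization by polynomial differential operators in finitely many variables.
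\end{abstract}

\maketitle

\section{Introduction}

The ground field throughout is $\C$, and varieties are irreducible. Associative algebras have an identity $1\ne0$ and are regarded as Lie algebras under the commutator.

For an affine variety $X$ let $\V_X=\Der\cO(X)$. Write $W_N=\V_{\A^N}$ for the Lie algebra of polynomial vector fields in $N$ variables, and $A_N\supset W_N$ for the Weyl algebra of polynomial differential operators. Removing a point from $\A^1$ turns $W_1$ into the Witt algebra $\C[t,t^{-1}]\partial$. The familiar formulas for this algebra, and for its central extension the Virasoro algebra, use negative powers, exponentials, or infinitely many oscillators. Can these be avoided by allowing a large but finite number of variables? The same can be asked of the Krichever--Novikov algebras $\V_C$, where $C$ is a smooth affine curve, and of $\V_X$ in general. We call this the {\it polynomial realization problem}. Its first-order part is a case of the problem of describing the homomorphisms $\V_X\to\V_Y$.

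Isomorphisms $\V_X\to\V_Y$ of smooth varieties are known to be geometric (see \cite{Gr}, \cite{Sk}, \cite{Si}). Less is known about other homomorphisms. \'Etale self-maps of $\A^N$ give endomorphisms of $W_N$ (\cite{Zh}, \cite{KR}), and the converse is treated by Han and Su \cite{HS}. Bell and Buzaglo \cite{BB} classified the infinite-dimensional subalgebras of $W_1$. Buzaglo and Ingalls \cite{BI} extended this to all curves, and proved that the nonzero endomorphisms of $\V_C$ come from \'etale maps. On the side of differential operators, the finite-dimensional Lie subalgebras of $A_1$ are listed in \cite{RST}. Plaza Mart\'in and Tejero Prieto \cite{PT} found the realizations of the Witt and Virasoro algebras in one variable for which $L_0$ has order one. In all these results on $\V_X$ the target has as many variables as $X$. We know of no earlier answer to the realization problem for $N\ge2$, even for the Witt algebra.

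In this paper we put no bound on the number of variables or on the order of the operators. Section 2 concerns the relations that products of vector fields must satisfy in an algebra of finite Gelfand--Kirillov dimension. We show that these products are supported on boundedly many points of $X$. In Section 3 we prove that, for $X$ smooth and $Y$ normal, every nonzero homomorphism $\V_X\to\V_Y$ lies over a dominant morphism
\[
\pi:Y\longrightarrow X^{(r)}=X^r/S_r,\qquad r\dim X\le\dim Y .
\]
It follows that $b_1(X)\le b_1(Y)$ for the first Betti numbers. For smooth varieties of equal dimension, the nonzero homomorphisms correspond to the \'etale morphisms $Y\to X$. We then settle the first-order realization problem for curves. The algebra $\V_C$ embeds in some $W_N$ if and only if $C\cong\A^1$, and an infinite-dimensional subalgebra of $\V_C$ embeds in some $W_N$ if and only if it embeds in $W_1$. Section 4 disposes of the central charge. In Section 5 we show that every homomorphism $\V_X\to A_N$ is zero when $X$ is smooth and $\cO(X)^*\ne\C^*$. This settles the realization problem, for operators of all orders, for the Virasoro algebra and for the $n$-point Virasoro algebras of Cox, Guo, Lu and Zhao \cite{CGLZ}. For curves of positive genus with only constant units we do not decide whether operators of higher order suffice. The appendix gives examples showing that symmetric powers are needed in Section 3, and that $A_N$ cannot be replaced by a matrix algebra over it.

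Some of our tools have antecedents. The second differences in Lemma \ref{brackets} are a form of the differentiators of Billig and Futorny \cite{BF}. Ideals and Poisson ideals attached to the Witt and Virasoro algebras were studied in \cite{IS} and \cite{PS}, where functionals supported at finitely many points already appear. For the Witt algebra, the device of extracting a power of the discriminant from a nonzero ideal by commutators occurs in \cite[Proposition 1.2]{St}. Our Theorem \ref{generic} is a version of it in every dimension. Finally, Theorem \ref{main} is an algebraic counterpart of the theorem of Chen and Mann \cite{CM} that relates orbits of homeomorphism groups to configuration spaces.

\section{Products of vector fields}

Let $X$ be an affine variety of dimension at least $1$. As in \cite{Sk}, a Lie subalgebra $L\subset\V_X$ is {\bf regular} if it is an $\cO(X)$-submodule. Let $X_L$ be the open set of smooth points at which $L$ spans the tangent space. We say that $L$ has {\bf full rank} if $X_L\neq\emptyset$, and we fix a regular $L$ of full rank. The main case is that of a smooth $X$ and $L=\V_X$, where $X_L=X$.

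Put $T_d=L^{\otimes d}$, the tensor product being over $\C$. This is a finitely generated torsion-free $\cO(X^d)$-module. Its fibre at $z\in X_L^d$ is the tensor product of the tangent spaces at $z_1,\dots,z_d$. Each $\xi\in L$ acts diagonally on $\cO(X^d)$ by a derivation $\xi^{(d)}$. It also acts on $T_d$ through $\ad\xi$, and
\begin{equation}\label{leibniz}
\xi\cdot(hF)=\xi^{(d)}(h)F+h(\xi\cdot F),\qquad h\in\cO(X^d),\ F\in T_d.
\end{equation}
Let $\fp_{ij}\subset\cO(X^d)$ be the ideal of the diagonal $x_i=x_j$. A partition of $\{1,\dots,d\}$ into $r$ blocks defines a {\bf stratum}. It consists of the $z\in X_L^d$ such that $z_i=z_j$ exactly when $i,j$ are in one block, and it is isomorphic to a nonempty open subset of $X_L^r$.

\begin{lemma}\label{strata}
If an ideal $\fa\subset\cO(X^d)$ is stable under all $\xi^{(d)}$, $\xi\in L$, then its zero set contains every stratum that it meets.
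\end{lemma}

\begin{proof}
Since $L$ is an $\cO(X)$-module, its elements take arbitrary values at finitely many points of $X_L$. So the fields $\xi^{(d)}$, which are tangent to a stratum $S$, span all its tangent spaces. If $z\in S$ is a zero of $\fa$, all iterated derivatives of an element of $\fa$ along these fields vanish at $z$. That element therefore vanishes on the smooth irreducible variety $S$.
\end{proof}

Let $\tau_i:T_d\to T_d$ interchange the factors $i$ and $i+1$, and let $\beta_i:T_d\to T_{d-1}$ replace them by their bracket. Let $\iota_i:\cO(X^d)\to\cO(X^{d-1})$ be the restriction to $x_i=x_{i+1}$.

\begin{lemma}\label{brackets}
Let $\xi,\eta\in L$. Define a linear map $B_w:\cO(X^w)\to L$ by
\[
B_w(f_1\otimes\cdots\otimes f_w)=[f_1\xi,[f_2\xi,\dots,[f_w\xi,\eta]\dots]].
\]
\begin{enumerate}
\item[(a).] $B_w(\fp_{ij}^{w+1})=0$ for $i\ne j$.
\item[(b).] For $\varphi\in\cO(X)$ and $h\in\cO(X^2)$,
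\[
B_2\big((\varphi\otimes1-1\otimes\varphi)^2h\big)=-4\,\iota_1(h)\,\xi(\varphi)\eta(\varphi)\,\xi .
\]
\item[(c).] $\beta_i(\fa^{q+1}T_d)\subset\iota_i(\fa)^qT_{d-1}$ for every ideal $\fa\subset\cO(X^d)$ and $q\ge1$. In particular $\beta_i(\fp_{i,i+1}^2T_d)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the rule
\begin{equation}\label{rule}
[f\xi,g\zeta]=fg[\xi,\zeta]+f\xi(g)\zeta-g\zeta(f)\xi,\qquad \xi,\zeta\in L.
\end{equation}
By induction, $B_w(f_1\otimes\cdots\otimes f_w)$ is a sum of terms $D_1(f_1)\cdots D_w(f_w)\zeta$. Here $\zeta\in L$ and the $D_i$ do not depend on the $f_i$, and the $D_i$ are products of derivations with at most $w$ factors in all. Such a product maps $\fp_{ij}^{w+1}$ into $\fp_{ij}$, and this gives (a).

For $w=2$ the expansion reads
\[
B_2(f\otimes g)=fg[\xi,[\xi,\eta]]+f\xi(g)[\xi,\eta]-g\,[\xi,\eta](f)\,\xi+\big(\xi(f)\eta(g)-f\,\xi\eta(g)\big)\xi .
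\]
The first three terms involve at most one derivative, so they vanish on $\fp_{12}^2$. On the function in (b), each of $\xi(f)\eta(g)$ and $-f\,\xi\eta(g)$ contributes $-2\iota_1(h)\xi(\varphi)\eta(\varphi)$. This proves (b).

Let $F$ be a pure tensor. By \eqref{rule}, $\beta_i(hF)$ is a combination of fixed elements of $T_{d-1}$ whose coefficients are the restrictions of $h$ and of two first derivatives of $h$. Part (c) follows.
\end{proof}

If $\rho$ is a linear map from a vector space to an associative algebra $A$, we write
\[
\mu(v_1\otimes\cdots\otimes v_d)=\rho(v_1)\cdots\rho(v_d).
\]

\begin{lemma}\label{relation}
Suppose that $E$ is an infinite-dimensional vector space, $A$ has finite Gelfand--Kirillov dimension, and $\rho:E\to A$ is linear. Then there are $s\ge1$ and symmetric tensors $F_j\in E^{\otimes j}$ with
\begin{equation}\label{rel}
\mu(F_0)+\mu(F_1)+\cdots+\mu(F_s)=0,\qquad F_s\ne0 .
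\end{equation}
\end{lemma}

\begin{proof}
Take a subspace $E_0\subset E$ of finite dimension $m>\operatorname{GKdim}A$. The symmetric tensors of degree at most $k$ over $E_0$ form a space of dimension $\binom{k+m}{m}$. They are mapped into $(\C+\rho(E_0))^k$, which has smaller dimension for large $k$. A nonzero element of the kernel has positive degree because $1\neq0$.
\end{proof}

Now let $\rho:L\to A$ be a Lie algebra homomorphism. Define the ideal
\[
\fb_d=\{h\in\cO(X^d)\mid\mu(hT_d)=0\},
\]
and let $Z_d\subset X^d$ be its zero set. Since $\mu(\xi\cdot F)=[\rho(\xi),\mu(F)]$, formula \eqref{leibniz} shows that $\fb_d$ is stable under every $\xi^{(d)}$. Thus Lemma \ref{strata} applies to $Z_d$. We also have
\begin{equation}\label{swap}
\mu(F)=\mu(\tau_iF)+\mu(\beta_iF),\qquad F\in T_d .
\end{equation}

\begin{theorem}\label{generic}
If $A$ has finite Gelfand--Kirillov dimension, there is an $s\ge1$ such that $Z_s$ contains no point of $X_L^s$ with pairwise distinct coordinates.
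\end{theorem}

\begin{proof}
Take a relation \eqref{rel} with $E=L$. Fix $\xi\in L$, $\varphi\in\cO(X)$ and $h\in\cO(X^s)$ for the moment, and put $D=\prod_{i<j}(\varphi(x_i)-\varphi(x_j))$.

\smallskip
{\bf Step 1.} {\it We apply $2s$ commutators to the relation.}

Write the points of $X^{2s}$ as $(x_1,y_1,\dots,x_s,y_s)$, and call $\{x_i,y_i\}$ the $i$-th pair of variables. Let
\[
H=h(x_1,\dots,x_s)\prod_i\big(\varphi(x_i)-\varphi(y_i)\big)^2
\prod_{i<j}\ \prod_{\substack{u\in\{x_i,y_i\}\\ v\in\{x_j,y_j\}}}\big(\varphi(u)-\varphi(v)\big)^{2s+1}.
\]
Expand $H=\sum f_1\otimes\cdots\otimes f_{2s}$, and consider the operator
\[
\Theta=\sum\ad\rho(f_1\xi)\cdots\ad\rho(f_{2s}\xi)
\]
on $A$. By the Leibniz rule, $\Theta(\rho(\eta_1)\cdots\rho(\eta_j))$ is a sum over the ways of assigning the $2s$ variables to the $j$ factors. If variables from two different pairs are assigned to the same factor, the term is zero by Lemma \ref{brackets}(a). Hence nothing survives when $j<s$. When $j=s$, the pairs must be assigned bijectively to the factors, and Lemma \ref{brackets}(b) computes each factor.

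Let $F_s(\varphi)\in\cO(X^s)$ be the image of $F_s$ under $\eta_1\otimes\cdots\otimes\eta_s\mapsto\eta_1(\varphi)\otimes\cdots\otimes\eta_s(\varphi)$. Set
\[
G_\xi=D^{8s+4}\,F_s(\varphi)\prod_{i=1}^s\xi(\varphi)(x_i)\cdot\xi^{\otimes s}\in T_s .
\]
Applying $\Theta$ to \eqref{rel} gives
\begin{equation}\label{symm}
(-4)^s\sum_{\sigma\in S_s}\mu\big(\sigma(h)G_\xi\big)=0 .
\end{equation}

\smallskip
{\bf Step 2.} {\it We have $\mu(hG_\xi)=0$.}

By \eqref{swap} and Lemma \ref{brackets}(c), the restriction of $\mu$ to the $S_s$-stable space $D^2T_s$ is $S_s$-invariant. The tensor $G_\xi$ is symmetric and lies in this space. So all the terms of \eqref{symm} are equal to $\mu(hG_\xi)$.

\smallskip
{\bf Step 3.} {\it We choose $\varphi$ and let $\xi$ vary.}

Since $F_s\ne0$, there is a point $z\in X_L^s$ with distinct coordinates at which $F_s$ does not vanish. Choose cotangent vectors $\alpha_i$ at $z_i$ such that $\alpha_1\otimes\cdots\otimes\alpha_s$ is nonzero on $F_s(z)$. Choose $\varphi$ with distinct values $\varphi(z_i)$ and with $d\varphi(z_i)=\alpha_i$. Then $G_\xi(z)$ is a nonzero multiple of $\xi(z_1)\otimes\cdots\otimes\xi(z_s)$ whenever all $\alpha_i(\xi(z_i))$ are nonzero. These tensors span the fibre of $T_s$ at $z$.

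By Step 2, $\mu$ vanishes on the submodule generated by all the $G_\xi$. By Nakayama's lemma this submodule contains $gT_s$ for some $g$ with $g(z)\ne0$. Therefore $z\notin Z_s$. By Lemma \ref{strata}, $Z_s$ misses the whole stratum of $z$.
\end{proof}

The same bound holds for products of any length.

\begin{corollary}\label{bounded}
Let $X$ be smooth and $L=\V_X$, and let $s$ be as in Theorem \ref{generic}. Then for every $d$, each point of $Z_d$ has fewer than $s$ distinct coordinates.
\end{corollary}

\begin{proof}
For $I\subset\{1,\dots,d\}$ with $|I|=s$, let $\fd_I$ be the product of the $\fp_{ij}$ with $i<j$ in $I$. It is enough to show that a power of $\fd_I$ lies in $\fb_d$. We use induction on $d$, and then descending induction on the sum of the elements of $I$.

The case $d=s$ follows from Theorem \ref{generic} and the Nullstellensatz. Since $\mu$ is multiplicative, this also gives the case $I=\{d-s+1,\dots,d\}$.

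In any other case there is an $i\in I$ with $i<d$ and $i+1\notin I$. Let $I'$ be obtained from $I$ by replacing $i$ with $i+1$. Let $I''\subset\{1,\dots,d-1\}$ be the image of $I$ when $i$ and $i+1$ are merged, so that $|I''|=s$. For $F\in\fd_I^{q+1}T_d$ we have $\tau_iF\in\fd_{I'}^{q+1}T_d$, and $\beta_iF\in\fd_{I''}^qT_{d-1}$ by Lemma \ref{brackets}(c). For large $q$, induction and \eqref{swap} give $\mu(F)=0$.
\end{proof}

\section{Homomorphisms, endomorphisms and embeddings}

Let $X^{(r)}$ be the variety with coordinate ring $\cO(X^r)^{S_r}$. Its points are unordered $r$-tuples of points of $X$, and the derivations $\xi^{(r)}$ act on it. For smooth $X$ the Lie algebra $\V_X$ is simple (\cite{Jo}, \cite{Si}), so all its nonzero homomorphisms are injective.

\begin{theorem}\label{main}
Let $L\subset\V_X$ be regular of full rank, let $Y$ be a normal affine variety, and let $\rho:L\to\V_Y$ be an injective homomorphism. Then there are an integer $r\ge1$ with $r\dim X\le\dim Y$ and a dominant morphism $\pi:Y\to X^{(r)}$ with the following properties.
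\begin{enumerate}
\item[(a).] $\rho(\xi)(\pi^*f)=\pi^*(\xi^{(r)}f)$ for all $\xi\in L$ and $f\in\cO(X^{(r)})$.
\item[(b).] If $X$ is smooth and $L=\V_X$, there is an integer $k$ such that, for all $y\in Y$, the value of $\rho(\xi)$ at $y$ depends only on the $k$-jets of $\xi$ at the points of $\pi(y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B=\cO(Y)$, let $K$ be its field of fractions, and let $\bar K$ be an algebraic closure of $K$. Derivations of $B$ extend uniquely to $\bar K$. Consider the $\bar K$-linear map
\[
\alpha:L\otimes\bar K\to\Der\bar K,\qquad \xi\otimes b\mapsto b\rho(\xi),
\]
and the ideal
\[
\fa=\{h\in\cO(X)\otimes\bar K\mid\alpha(h(L\otimes\bar K))=0\}.
\]
Let $\Sigma$ be the set of zeros of $\fa$ in $X_L(\bar K)$.

\smallskip
{\bf Step 1.} {\it The set $\Sigma$ is finite and nonempty.}

Let $A$ be the ring of differential operators on a smooth affine open subset of $Y$. It has Gelfand--Kirillov dimension $2\dim Y$ (see \cite[Chapter 15]{MR}). Apply Theorem \ref{generic} to $\rho:L\to A$.

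Let $\chi$ be a linear form on the finite-dimensional $\bar K$-space $\Der\bar K$, and define $\fa_\chi$ like $\fa$, with $\chi\alpha$ in place of $\alpha$. If $h\in\fb_s$ and $F\in T_s$, then the operator $\mu(hF)$ is zero, and so is its symbol of order $s$. Evaluating this symbol at $\chi$ gives
\begin{equation}\label{symbol}
(\chi\alpha)^{\otimes s}(hF)=0 .
\end{equation}
The algebra $Q=(\cO(X)\otimes\bar K)/\fa_\chi$ embeds in the dual space of $L\otimes\bar K$ by $h\mapsto\chi\alpha(h\,\cdot\,)$. Hence $Q^{\otimes s}$ embeds in the dual of $T_s\otimes\bar K$, where $Q^{\otimes s}$ is formed over $\bar K$. By \eqref{symbol}, the image of $\fb_s$ in $Q^{\otimes s}$ is zero. Thus $\fb_s$ vanishes at every $s$-tuple of zeros of $\fa_\chi$. By Theorem \ref{generic}, $\fa_\chi$ has fewer than $s$ zeros in $X_L(\bar K)$. Since $\fa$ is the intersection of the $\fa_\chi$ for $\chi$ in a basis, $\Sigma$ is finite.

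If $\Sigma$ were empty, then $\fa$ would contain a power $I^q$ of the nonzero ideal $I$ of $X\setminus X_L$. This would give $\rho(I^qL)=0$, contrary to injectivity. So we may write $\Sigma=\{p_1,\dots,p_r\}$ with the $p_i$ distinct and $r\ge1$.

\smallskip
{\bf Step 2.} {\it For $f\in\cO(X)$ and $\xi\in L$ we have}
\begin{equation}\label{move}
\rho(\xi)\big(f(p_i)\big)=(\xi f)(p_i).
\end{equation}

Put $\delta=\xi\otimes1+1\otimes\rho(\xi)$ and $\nabla=\ad\xi\otimes1+1\otimes\rho(\xi)$. For $m\in L\otimes\bar K$ we have
\[
\alpha(\nabla m)=[\rho(\xi),\alpha(m)],\qquad \nabla(hm)=\delta(h)m+h\nabla m .
\]
Hence $\delta(\fa)\subset\fa$. In a noetherian $\mathbb Q$-algebra, a derivation that preserves an ideal preserves the minimal primes over it \cite{Se}. The point $p_i$ is an isolated zero of $\fa$, so $\delta$ preserves its maximal ideal. Applying $\delta$ to $f\otimes1-1\otimes f(p_i)$ gives \eqref{move}.

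\smallskip
{\bf Step 3.} {\it Evaluation at $p=(p_1,\dots,p_r)$ is an injection $\cO(X^r)\to\bar K$.}

By \eqref{move}, the kernel is stable under all $\xi^{(r)}$. Its zero set meets the open stratum, because the $p_i$ are distinct points of $X_L(\bar K)$. By Lemma \ref{strata} the kernel is zero. Comparing transcendence degrees gives $r\dim X\le\dim Y$.

\smallskip
{\bf Step 4.} {\it Every $g=f(p_i)$ is integral over $B$.}

We may assume that $f$ is not constant. Choose $\xi\in L$ with $\xi f\neq0$. Then $w=(\xi f)(p_i)$ is nonzero by Step 3. By \eqref{move},
\[
g^kw=\rho(f^k\xi)(g)\in\{\eta(g)\mid\eta\in\Der B\},\qquad k\ge0 .
\]
The set on the right is a finitely generated $B$-module. Since $B$ is noetherian, $B[g]w$ is finitely generated too, and so $g$ is integral.

\smallskip
{\bf Step 5.} {\it We construct $\pi$.}

The Galois group of $\bar K/K$ commutes with each $\rho(\xi)$. It therefore preserves $\fa$ and permutes the $p_i$. So the value at $p$ of a symmetric function lies in $K$. It is integral over $B$ by Step 4, and hence lies in $B$ because $Y$ is normal. This defines $\pi^*:\cO(X^{(r)})\to B$. It is injective by Step 3, and (a) follows from \eqref{move}.

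Under the hypotheses of (b), $\Sigma$ is the whole zero set of $\fa$. Choose $q$ with $(\sqrt{\fa})^q\subset\fa$. For $f\in\cO(X)$ write
\[
\prod_{i=1}^r(T-f(p_i))^q=\sum_jb_jT^j,\qquad b_j\in B .
\]
Then $\sum_jf^j\otimes b_j\in\fa$, so $\sum_jb_j\rho(f^j\eta)=0$ for all $\eta\in L$. Let $\fm$ be the ideal of the finite set underlying $\pi(y)$, and take $f\in\fm$. Then $b_{rq}=1$ and the other $b_j$ vanish at $y$. Thus $\rho(f^{rq}\eta)$ vanishes at $y$. By polarization the powers $f^{rq}$ span $\fm^{rq}$, and (b) follows.
\end{proof}

\begin{corollary}\label{betti}
If $X$ is smooth in Theorem \ref{main}, then $b_1(X)\le b_1(Y)$.
\end{corollary}

\begin{proof}
We have $H^1(X^{(r)},\mathbb Q)=H^1(X^r,\mathbb Q)^{S_r}\cong H^1(X,\mathbb Q)$. For a dominant morphism of normal varieties, the image of the induced map of fundamental groups has finite index \cite[2.10]{Ko}. Hence $\pi^*$ is injective on $H^1(\,\cdot\,,\mathbb Q)$.
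\end{proof}

\begin{corollary}\label{etale}
Let $X$ and $Y$ be smooth affine varieties with $\dim X=n\geq1$.
\begin{enumerate}
\item[(a).] If $\dim Y<n$, every homomorphism $\V_X\to\V_Y$ is zero.
\item[(b).] If $\dim Y<2n$, every nonzero homomorphism $\V_X\to\V_Y$ lifts vector fields along a smooth morphism $\pi:Y\to X$.
\item[(c).] If $\dim Y=n$, the nonzero homomorphisms $\V_X\to\V_Y$ correspond bijectively to the \'etale morphisms $\pi:Y\to X$. Such a homomorphism is onto if and only if $\pi$ is an isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from Theorem \ref{main}. In (b) we must have $r=1$, and then $d\pi_y(\rho(\xi)(y))=\xi(\pi(y))$. So $d\pi_y$ is onto for every $y$.

In (c) it follows that $\pi$ is \'etale and that $\rho(\xi)$ is the unique lift of $\xi$. Conversely, lifting along an \'etale morphism is a nonzero homomorphism, and it determines $\pi$ because $\rho(f\xi)=\pi^*(f)\rho(\xi)$.

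If $\pi$ is an isomorphism, then $\rho$ is clearly onto. Suppose that $\rho$ is onto. As $X$ is smooth, we can find $\xi_i\in\V_X$ and $f_i\in\cO(X)$ with $\sum\xi_i(f_i)=1$. Given $b\in\cO(Y)$, write $b\rho(\xi_i)=\rho(\eta_i)$. Then $b=\pi^*(\sum\eta_i(f_i))$, so $\pi^*$ is bijective.
\end{proof}

In particular, all nonzero endomorphisms of $\V_X$ are automorphisms exactly when all \'etale self-maps of $X$ are automorphisms. For curves and for affine spaces, compare \cite{BI} and \cite{HS}.

We can now solve the first-order realization problem for curves.

\begin{theorem}\label{curves}
Let $C$ be a smooth affine curve.
\begin{enumerate}
\item[(a).] $\V_C$ embeds in $W_N$ for some $N$ if and only if $C\cong\A^1$.
\item[(b).] An infinite-dimensional subalgebra $\fg\subset\V_C$ embeds in $W_N$ for some $N$ if and only if it embeds in $W_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
A curve of genus $g$ with $m\ge1$ punctures has $b_1=2g+m-1$, which is zero only for $\A^1$. So (a) follows from Corollary \ref{betti}.

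For (b) we use \cite[Theorem 1.1]{BI}, which states that $\fg$ embeds with finite codimension in $\V_{C'}$ for some smooth affine curve $C'$. Let
\[
\fg_1=\{\xi\in\fg\mid[\xi,\V_{C'}]\subset\fg\}.
\]
This is the kernel of the action of $\fg$ on $\V_{C'}/\fg$, so it has finite codimension in $\V_{C'}$. Choose $\xi\in\V_{C'}$ and $\varphi\in\cO(C')$ with $\xi(\varphi)\ne0$. There is then an $f\ne0$ such that $f\xi$, $\varphi f\xi$ and $\varphi^2f\xi$ lie in $\fg_1$. Lemma \ref{brackets}(b), with $h=f\otimes f$, shows that $\fg$ contains
\[
L=\{f^2\xi(\varphi)\eta(\varphi)\,\xi\mid\eta\in\V_{C'}\}.
\]
This is a nonzero $\cO(C')$-submodule of $\V_{C'}$, so it equals $I\V_{C'}$ for a nonzero ideal $I$. It is therefore a regular subalgebra of full rank. If $\fg$ embeds in $W_N$, Corollary \ref{betti} applied to $L$ gives $b_1(C')=0$. Thus $C'\cong\A^1$ and $\fg$ embeds in $W_1$. The converse is trivial.
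\end{proof}

\section{The central extension}

The Virasoro algebra $\Vir$ has a basis consisting of a central element $c$ and elements $e_a$, $a\in\Z$, with
\[
[e_a,e_b]=(b-a)e_{a+b}+\delta_{a+b,0}\frac{a^3-a}{12}\,c .
\]
It is the universal central extension of the Witt algebra. The proof of the next lemma follows Step 1 of Theorem \ref{generic}, with fourth differences in place of second differences. For a related statement about Poisson ideals see \cite{PS}.

\begin{lemma}\label{central}
Let $A$ be a domain of finite Gelfand--Kirillov dimension. Every homomorphism $\rho:\Vir\to A$ satisfies $\rho(c)=0$.
\end{lemma}

\begin{proof}
Let $E$ be the span of the $e_a$. Identify $e_{a_1}\otimes\cdots\otimes e_{a_d}$ with the Laurent monomial with exponents $a_1,\dots,a_d$. A Laurent polynomial then acts on $\Vir$ through the operators $\ad e_{a_1}\cdots\ad e_{a_d}$, and on $A$ through the operators $\ad\rho(e_{a_1})\cdots\ad\rho(e_{a_d})$. We need two facts about the action on $\Vir$.

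First, with $\ell=a_1+\dots+a_w+m$, we have
\[
\ad e_{a_1}\cdots\ad e_{a_w}(e_m)=P\,e_\ell+P'\,\delta_{\ell,0}\,c ,
\]
where $P$ and $P'$ are polynomials in the indices of degree at most $w+2$. Multiplication by the difference of two variables acts as a finite difference in a direction along which $\ell$ is constant. So a Laurent polynomial in $w$ variables acts as zero if it is divisible by the $(w+3)$-rd power of such a difference.

Second,
\[
[e_a,[e_b,e_m]]=(m-b)(m+b-a)e_{a+b+m}+\delta_{a+b+m,0}\,(m-b)\frac{a^3-a}{12}\,c .
\]
When $a+b$ is fixed, the first coefficient is quadratic in $a$, and the second is quartic with leading coefficient $1/12$. Writing $\CT$ for the constant term, we conclude that $(x-y)^4g(x,y)$ sends $e_m$ to $2\CT\big(t^{m+4}g(t,t)\big)\,c$.

Now take a relation \eqref{rel} for $\rho|_E$. Let $h$ be a Laurent monomial, and apply to the relation the following Laurent polynomial in $x_1,y_1,\dots,x_s,y_s$:
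\[
h(x_1,\dots,x_s)\prod_i(x_i-y_i)^4\prod_{i<j}\big((x_i-x_j)(x_i-y_j)(y_i-x_j)(y_i-y_j)\big)^{2s+3}.
\]
Expand by the Leibniz rule. By the first fact, a term survives only if the $s$ pairs of variables are assigned bijectively to the factors of a tensor in $F_s$. By the second fact and the symmetry of $F_s$, we obtain
\[
2^s\,s!\,\CT\Big(h\,F_s\,(t_1\cdots t_s)^4\prod_{i<j}(t_i-t_j)^{8s+12}\Big)\,\rho(c)^s=0 .
\]
Since $F_s\ne0$, the constant term is nonzero for a suitable $h$. Hence $\rho(c)^s=0$, and so $\rho(c)=0$.
\end{proof}

\section{Realizations in Weyl algebras}

Order the monomials $t^\alpha\partial^\beta$ of $A_N$ first by total degree and then lexicographically. Each monomial has only finitely many predecessors. When two nonzero elements are multiplied, their leading exponents add and their leading coefficients multiply. For $a,b\in A_N$ we write $a\prec b$ if $b\neq0$ and either $a=0$ or the leading monomial of $a$ is smaller than that of $b$.

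In the next two lemmas $X$ is smooth and $\rho:\V_X\to A_N$ is a nonzero homomorphism. Operators of high order do not give a morphism to a symmetric power of $X$. The lemmas provide a substitute for it.

Since $\rho\ne0$, the set $Z_1$ is not empty. By Corollary \ref{bounded}, there is a largest number $r\ge1$ of distinct coordinates among the points of all the $Z_d$. Choose $d$ and a point of $Z_d$ attaining this number, and let $S$ be its stratum. By Lemma \ref{strata}, $S\subset Z_d$.

Let $X^d_{\le r}$ be the closed set of points with at most $r$ distinct coordinates. In this set, $S$ is cut out by the open conditions $x_i\ne x_j$ for $i,j$ in different blocks. Let $J$ be the ideal of the closed set $X^d_{\le r}\setminus S$. Then $J$ has no zero on $S$.

Choose one index from each of the $r$ blocks of $S$. Using the corresponding coordinates, regard each $g\in\cO(X^{(r)})$ as a function on $X^d$.

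\begin{lemma}\label{quadratic}
There is a $q\ge1$ such that $M=J^qT_d$ has the following properties.
\begin{enumerate}
\item[(a).] For all $g\in\cO(X^{(r)})$ and $F,F'\in M$,
\begin{equation}\label{quad}
\sum_{i=0}^q(-1)^i\binom qi\,\mu(g^iF)\,\mu(g^{q-i}F')=0 .
\end{equation}
\item[(b).] If $g\in\cO(X^{(r)})$ is nonzero, then $\mu(gM)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $q$ with $(\sqrt{\fb_{2d}})^q\subset\fb_{2d}$. We claim that the ideal $(1\otimes g-g\otimes1)(J\otimes J)$ vanishes on $Z_{2d}$. Let $(z,z')\in Z_{2d}$. By the choice of $r$, this point has at most $r$ distinct coordinates. If $z$ or $z'$ is not in $S$, then $J\otimes J$ vanishes at $(z,z')$. Otherwise $z$ and $z'$ have the same set of $r$ coordinates, and $g(z)=g(z')$ because $g$ is symmetric. This proves the claim.

It follows that $(1\otimes g-g\otimes1)^q(J^q\otimes J^q)\subset\fb_{2d}$. Thus $\mu$ annihilates $(1\otimes g-g\otimes1)^q(F\otimes F')$, and this is (a).

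If $\mu(gM)=0$, then $gJ^q\subset\fb_d$, so $gJ^q$ vanishes on $S$. Hence $g$ vanishes on $S$, that is, on a dense subset of $X^r$. This proves (b).
\end{proof}

\begin{lemma}\label{growth}
If $g\in\cO(X^{(r)})$ is not constant, there is an $F\in M$ such that the operators $\mu(g^kF)$, $k\ge0$, have unbounded degree.
\end{lemma}

\begin{proof}
Suppose that the degrees are bounded for every $F\in M$. Call $F$ {\it null} if $\mu(g^kF)=0$ for all $k\ge0$.

\smallskip
{\bf Step 1.} {\it For each $F\in M$ there is a nonzero polynomial $P$ such that $P(g)F$ is null.}

If only finitely many $\mu(g^kF)$ are nonzero, take a power of the variable for $P$. Otherwise, let $\omega$ be the largest monomial that is the leading monomial of infinitely many $\mu(g^kF)$. There is a $k_0$ such that no monomial larger than $\omega$ occurs for $k\ge k_0$. Let $s_k$ be the coefficient of $\omega$ in $\mu(g^kF)$.

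Apply \eqref{quad} to $g^kF$ and $g^lF$, and take the coefficient of the leading monomial of $\omega^2$. This gives
\[
\sum_{i=0}^q(-1)^i\binom qi s_{k+i}\,s_{l+q-i}=0,\qquad k,l\ge k_0 .
\]
Fix $k\ge k_0$ with $s_k\ne0$, and put
\[
P_1(T)=T^{k_0}\sum_{i=0}^q(-1)^i\binom qis_{k+i}T^{q-i}\ne0 .
\]
Then $\mu(g^lP_1(g)F)\prec\omega$ for all $l\ge0$. We repeat the argument with $P_1(g)F$ in place of $F$. The process stops because $\omega$ has finitely many predecessors.

\smallskip
{\bf Step 2.} {\it We derive a contradiction.}

By Lemma \ref{quadratic}(b), some element of $M$ is not null. Apply to it the linear factors of its polynomial $P$ one at a time. We reach an $F\in M$ and a $\lambda\in\C$ such that $F$ is not null but $(g-\lambda)F$ is. Then $\mu(g^kF)=\lambda^k\mu(F)$ for all $k\geq0$, and $\mu(F)\ne0$. Now \eqref{quad} becomes
\[
\mu(F)\,\mu\big((g-\lambda)^qF'\big)=0\qquad\text{for all }F'\in M .
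\]
Since $A_N$ is a domain, $\mu((g-\lambda)^qM)=0$. By Lemma \ref{quadratic}(b), $g=\lambda$, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{weyl}
Let $X$ be a smooth affine variety with $\cO(X)^*\ne\C^*$. Then every Lie algebra homomorphism $\V_X\to A_N$ is zero, for every $N$.
\end{theorem}

\begin{proof}
Suppose that there is a nonzero homomorphism, and keep the notation above. Let $u$ be a nonconstant unit on $X$. Then $g=u(x_1)\cdots u(x_r)$ is a nonconstant unit on $X^{(r)}$. Applying Lemma \ref{growth} to $g$ and to $g^{-1}$, we find $F,F'\in M$ and integers $k,l\ge q$ such that
\[
\mu(g^jF)\prec\mu(g^kF)\quad(0\le j<k),\qquad
\mu(g^{-j}F')\prec\mu(g^{-l}F')\quad(0\le j<l).
\]
Relation \eqref{quad} for the elements $g^{k-q}F$ and $g^{-l}F'$ of $M$ reads
\[
\sum_{i=0}^q(-1)^i\binom qi\,\mu(g^{k-q+i}F)\,\mu(g^{-l+q-i}F')=0 .
\]
The term with $i=q$ is $\pm\mu(g^kF)\mu(g^{-l}F')$. It is nonzero, and every other term is smaller with respect to $\prec$. So the sum cannot vanish, and we have a contradiction.
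\end{proof}

Let $n\ge2$, and let $C=\A^1\setminus\{a_1,\dots,a_{n-1}\}$ with the $a_i$ distinct. The universal central extension $\widetilde{\V}_C$ of $\V_C$ is the {\it $n$-point Virasoro algebra} of \cite{CGLZ}. For $n=2$ it is $\Vir$.

\begin{theorem}\label{virasoro}
Every homomorphism from the Virasoro algebra, or from an $n$-point Virasoro algebra with $n\ge2$, to a Weyl algebra $A_N$ is zero. The same holds for homomorphisms to $W_N$, and to the Poisson algebra of polynomials on a symplectic vector space.
\end{theorem}

\begin{proof}
By Lemma \ref{central}, a homomorphism $\Vir\to A_N$ factors through the Witt algebra. It is then zero by Theorem \ref{weyl}, since $t$ is a unit of $\C[t,t^{-1}]$.

The fields $(t-a_1)^{k+1}\partial$, $k\in\Z$, span a copy of the Witt algebra in $\V_C$ \cite[Section 2]{CGLZ}. This inclusion lifts to a homomorphism $\Vir\to\widetilde{\V}_C$. So the kernel of any homomorphism $\widetilde{\V}_C\to A_N$ projects onto a nonzero ideal of the simple algebra $\V_C$. Thus $\widetilde{\V}_C$ is the sum of this kernel and its centre. Since $\widetilde{\V}_C$ is perfect, the kernel is everything.

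The statement about $W_N$ follows from $W_N\subset A_N$. In the Poisson case, compose with the map to Hamiltonian vector fields. The composite is zero, so the image consists of constants, and it is zero because $\widetilde{\V}_C$ is perfect.
\end{proof}

\begin{remark}
For a curve $C$ of genus zero, the results above give a complete answer: $\V_C$ embeds in a Weyl algebra if and only if $C\cong\A^1$. If $C$ has positive genus and only constant units, Theorem \ref{curves} excludes polynomial vector fields, but we do not know whether $\V_C$ embeds in some $A_N$. The proof of Corollary \ref{betti} has no direct analogue here, since Dixmier \cite{Di} embedded the coordinate ring of a once-punctured elliptic curve in $A_1$.
\end{remark}

\begin{remark}
Corollary \ref{betti} and Theorem \ref{weyl} give necessary conditions in every dimension. For example, the vector fields on $\A^k\times(\C^*)^l$ have a faithful polynomial realization, of first or of higher order, if and only if $l=0$. We do not claim that these conditions are sufficient for a general $X$.
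\end{remark}

\appendix
\section{}

The following two lemmas show the limits of Theorems \ref{main} and \ref{weyl}.

\begin{lemma}
For every $r\ge1$ there is an embedding $W_1\to W_r$ for which the morphism constructed in Theorem \ref{main} is an isomorphism $\A^r\to(\A^1)^{(r)}$.
\end{lemma}

\begin{proof}
The fields $\xi^{(r)}$ preserve the ring of symmetric polynomials in $x_1,\dots,x_r$, which is a polynomial ring in $r$ variables. Over $\bar K$ we have
\[
\alpha(f\partial\otimes1)=\sum_i f(x_i)\,\partial/\partial x_i .
\]
Hence $\Sigma=\{x_1,\dots,x_r\}$, and $\pi$ is the identity of $(\A^1)^{(r)}\cong\A^r$.
\end{proof}

\begin{lemma}
If $X$ is smooth and affine of dimension $n$, then $\V_X$ embeds in a matrix algebra over $A_n$. The Witt algebra embeds in $M_2(A_1)$.
\end{lemma}

\begin{proof}
By Noether normalization, $\cO(X)$ is finite over a polynomial subring $R=\C[x_1,\dots,x_n]$. It is projective over $R$ because $X$ is smooth, and hence free by the Quillen--Suslin theorem. As an operator on $\cO(X)$, a vector field $\xi$ satisfies $[[\xi,x_i],x_j]=0$. So, in an $R$-basis, its matrix entries are differential operators on $R$ of order at most one. For $\C[t,t^{-1}]$ take $x_1=t+t^{-1}$ and the basis $1,t$.
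\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} J. Bell and L. Buzaglo, \emph{Maximal dimensional subalgebras of general Cartan-type Lie algebras}, Bull. Lond. Math. Soc. \textbf{57} (2025), 605--624.

\bibitem{BF} Y. Billig and V. Futorny, \emph{Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. \textbf{720} (2016), 199--216.

\bibitem{BI} L. Buzaglo and C. Ingalls, \emph{Lie subalgebras of vector fields on curves}, arXiv:2606.21748.

\bibitem{CM} L. Chen and K. Mann, \emph{Structure theorems for actions of homeomorphism groups}, Duke Math. J. \textbf{172} (2023), 915--962.

\bibitem{CGLZ} B. Cox, X. Guo, R. Lu and K. Zhao, \emph{$n$-point Virasoro algebras and their modules of densities}, Commun. Contemp. Math. \textbf{16} (2014), 1350047.

\bibitem{Di} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96} (1968), 209--242.

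\bibitem{Gr} J. Grabowski, \emph{Isomorphisms and ideals of the Lie algebras of vector fields}, Invent. Math. \textbf{50} (1978), 13--33.

\bibitem{HS} J. Han and Y. Su, \emph{Automorphism groups of Witt algebras}, arXiv:1502.01441.

\bibitem{IS} N. K. Iyudu and S. J. Sierra, \emph{Enveloping algebras with just infinite Gelfand--Kirillov dimension}, Ark. Mat. \textbf{58} (2020), 285--306.

\bibitem{Jo} D. A. Jordan, \emph{On the ideals of a Lie algebra of derivations}, J. London Math. Soc. (2) \textbf{33} (1986), 33--39.

\bibitem{Ko} J. Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem{KR} H. Kraft and A. Regeta, \emph{Automorphisms of the Lie algebra of vector fields on affine $n$-space}, J. Eur. Math. Soc. \textbf{19} (2017), 1577--1588.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

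\bibitem{PS} A. V. Petukhov and S. J. Sierra, \emph{The Poisson spectrum of the symmetric algebra of the Virasoro algebra}, Compos. Math. \textbf{159} (2023), 933--984.

\bibitem{PT} F. J. Plaza Mart\'in and C. Tejero Prieto, \emph{Lie subalgebras of differential operators in one variable}, Mediterr. J. Math. \textbf{16} (2019), article 147.

\bibitem{RST} M. Rausch de Traubenberg, M. J. Slupinski and A. Tanasa, \emph{Finite-dimensional Lie subalgebras of the Weyl algebra}, J. Lie Theory \textbf{16} (2006), 427--454.

\bibitem{Se} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem{Si} T. Siebert, \emph{Lie algebras of derivations and affine algebraic geometry over fields of characteristic $0$}, Math. Ann. \textbf{305} (1996), 271--286.

\bibitem{Sk} S. M. Skryabin, \emph{Regular Lie rings of derivations}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1988), no. 3, 59--62.

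\bibitem{St} \emph{Standard identities and two-sided ideals in the enveloping algebra of the Witt algebra}, preprint, arXiv:2612.12139.

\bibitem{Zh} K. Zhao, \emph{Isomorphisms between generalized Cartan type $W$ Lie algebras in characteristic $0$}, Canad. J. Math. \textbf{50} (1998), 210--224.

\end{thebibliography}

\end{document}
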